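\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of stability for non-resistive MHD]{A short proof of the stability of a Diophantine magnetic field in compressible non-resistive MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhai proved that a constant Diophantine magnetic field is asymptotically stable for the compressible, viscous, non-resistive MHD equations on $\T^3$. We give a short self-contained proof. The decay comes from the exact physical energy identity, corrected by one cross term in $H^{-1}$. At that level there is a single nonlinear error, and a pointwise bound controls it. The proof also lowers the required Sobolev regularity from $N\ge 4r+7$ (Wu--Zhai) and $N>3r+3$ (Jiu--Liu--Xie) to $N>r+5/2$, where $r$ is the Diophantine exponent.
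\end{abstract}

\maketitle

\section{Introduction}

On $\T^3=\R^3/\Z^3$ consider the system
\begin{equation}\label{mhd}
\begin{gathered}
\rho_t+\dv(\rho u)=0,\qquad B_t=\curl(u\times B),\qquad \dv B=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P(\rho)=Lu+(\curl B)\times B.
\end{gathered}
\end{equation}
Here $L=\mu\Delta+(\lambda+\mu)\nabla\dv$ with $\mu>0$ and $\lambda+2\mu>0$, and $P$ is smooth with $P'>0$. Fix $\bar\rho>0$ and a vector $n\in\R^3$ such that, for some $c_*>0$ and $r\ge2$,
\begin{equation}\label{dio}
|n\cdot k|\ge c_*|k|^{-r}\qquad\text{for all }k\in\Z^3\setminus\{0\}.
\end{equation}
We write
\[
a=\rho-\bar\rho,\qquad b=B-n,\qquad U=(a,u,b),
\]
and denote the norm of $H^s(\T^3)$ by $\|\cdot\|_s$.

\begin{theorem}\label{main}
Let $N>r+\frac52$ be a real number. There are $\varepsilon,C>0$ with the following property. Suppose that $U_0=(a_0,u_0,b_0)\in H^N$ satisfies $\|U_0\|_N\le\varepsilon$ and
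\[
\dv b_0=0,\qquad \int a_0\,dx=0,\qquad \int\rho_0u_0\,dx=\int b_0\,dx=0 .
\]
Then \eqref{mhd} has a unique global solution $U\in C([0,\infty);H^N)$ with $U(0)=U_0$, and
\begin{equation}\label{rate}
\|U(t)\|_\beta\le C\|U_0\|_N\,(1+t)^{-\frac{N-\beta}{2(r+1)}}
\qquad (t\ge0,\ \ 0\le\beta\le N).
\end{equation}
\end{theorem}

\subsection*{Previous results}
Building on the incompressible result of Chen, Zhang and Zhou \cite{CZZ}, Wu and Zhai \cite[Theorem 1.1]{WZ} proved this statement for $r>2$, $N\ge4r+7$ and $r+4\le\beta\le N$, with decay exponent $\frac{3(N-\beta)}{2(N-r-4)}$. In that range $N-r-4\ge3(r+1)$, so
\[
\frac{3(N-\beta)}{2(N-r-4)}\le\frac{N-\beta}{2(r+1)} .
\]
Thus Theorem \ref{main} contains their theorem in full.

The best earlier result I know for this problem is that of Jiu, Liu and Xie \cite{JLX}. They obtained the exponent in \eqref{rate} for $N>3r+3$ and $r+1\le\beta\le N$, in every dimension at least two. For the incompressible system on $\T^3$, Bie, Fang and Zhou \cite{BFZ} reached integers $N>2r+\frac92$ and all $0\le\beta\le N$ by spectral analysis. Qiao, Sun, Wu and Xu \cite{QSWX} treated the non-isentropic system without heat conduction, allowing large density variations; their hypotheses require $N>3r+3$.

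\subsection*{What is new}
The proofs in \cite{WZ,JLX} split $u$ into its solenoidal and gradient parts. They extract dissipation for $n\cdot\nabla b$ from the first part. For the second they introduce two auxiliary unknowns, $a+n\cdot b$ and an effective velocity, each with its own energy estimate. These estimates are combined in an intermediate space ($H^{r+4}$ in \cite{WZ}, $H^{r+1}$ or higher in \cite{JLX}). There every nonlinear term has to be estimated again, by product, commutator and composition inequalities.

The proof below removes this whole intermediate stage. We prove decay in $L^2$, in the conservative variables $(\rho,\rho u,B)$, using the functional
\[
\text{physical energy}\;-\;\kappa\,\langle\rho u,F\rangle_{H^{-1}},
\qquad F=(\curl b)\times n-\nabla a .
\]
This choice has three advantages.
\begin{enumerate}
\item The physical energy obeys an exact identity, with no error terms.
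\item The linearized force $F$ controls $a$ and $b$ together. No splitting of $u$ and no effective velocity are needed.
\item In the cross term, the equations for $\rho$ and $B$ need not be linearized. The only nonlinear error is the quadratic part $Q$ of the momentum flux, and all we use about it is $|Q|\le C|U|^2$.
\end{enumerate}
This is Section \ref{sec:low}. What remains is one ordinary $H^N$ energy estimate (Section \ref{sec:high}) and a continuity argument (Section \ref{sec:end}). To my knowledge, the ranges $r+\frac52<N\le3r+3$ and $0\le\beta<r+1$ in Theorem \ref{main} are also new.

Several ideas are borrowed. Correcting an energy by a cross term goes back to Matsumura and Nishida \cite{MN} and Kawashima \cite{K}. Interpolating a weak dissipation against a bounded high norm is familiar from \cite{DV,GT}, and is used for MHD in \cite{CZZ,WZ}. The fact that the $n$-component of the momentum equation isolates the pressure is used in \cite{QSWX}. In the incompressible case, \cite{BFZ} exploits the fact that only $\nabla u$, and not $\nabla b$, needs to be integrable in time. No result from these papers is used below.

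\section{Preliminaries}\label{sec:pre}

\subsection*{Normalization and notation}
Put $v_*=P'(\bar\rho)^{1/2}$. Use $v_*t$ as the time variable, and divide $\rho$, $u$, $B$, $P$ by $\bar\rho$, $v_*$, $v_*\sqrt{\bar\rho}$, $v_*^2\bar\rho$ respectively. This multiplies $L$ and $n$ by positive constants. So we may assume $\bar\rho=P'(1)=1$.

Let $\Lambda=(1-\Delta)^{1/2}$, with symbol $\langle k\rangle=(1+|k|^2)^{1/2}$ for $k\in2\pi\Z^3$. Let $\langle f,g\rangle_s=\int\Lambda^sf\cdot\Lambda^sg\,dx$ and $\|f\|_s^2=\langle f,f\rangle_s$. By \emph{interpolation} we mean the inequality
\[
\|f\|_{\theta s+(1-\theta)s'}\le\|f\|_s^\theta\|f\|_{s'}^{1-\theta}\qquad(0\le\theta\le1),
\]
which is H\"older's inequality for the Fourier coefficients. Fix $\sigma$ with
\begin{equation}\label{sigma}
\tfrac32<\sigma<N-r-1 .
\end{equation}
The positive constants $c,C$, and those implicit in $\lesssim$ and $\simeq$, depend only on the fixed parameters. They never depend on the solution or on the time interval.

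We use the Sobolev embeddings, in particular $H^{3/4}(\T^3)\subset L^4(\T^3)$. We also use Moser's classical composition estimate \cite[Chapter 13, \S10]{T}: if $G$ is smooth near the ball $\{|z|\le\frac12\}$, $G(0)=0$ and $s>0$, then
\begin{equation}\label{moser}
\|G(U)\|_s\lesssim\|U\|_s\qquad\text{whenever }\|U\|_{L^\infty}\le\tfrac12 .
\end{equation}

\subsection*{Local theory}
The next lemma is standard (compare \cite{K}). Since $N$ need not be an integer, we include a proof in the appendix.

\begin{lemma}\label{local}
There is $\delta_0>0$ such that, if $\|U_0\|_N\le\delta_0$ and $\dv b_0=0$, then \eqref{mhd} has exactly one solution $U\in C([0,1];H^N)$ with $U(0)=U_0$. It satisfies $u\in L^2(0,1;H^{N+1})$.
\end{lemma}

\subsection*{Standing assumption}
Until the last paragraph of Section \ref{sec:end}, $U\in C([0,T];H^N)$ is a nonzero solution with data as in Theorem \ref{main}, and
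\begin{equation}\label{M}
M=M(T):=\Big(\sup_{0\le t\le T}\|U(t)\|_N^2+\int_0^T\|u\|_{N+1}^2\,dt\Big)^{1/2}\le\delta .
\end{equation}
The constant $\delta\le\delta_0$ is small and independent of $T$. In particular $|U|\le\frac12$ pointwise. Since $N>\frac92$, the solution is classical.

In terms of the momentum $m=\rho u$, system \eqref{mhd} reads
\begin{equation}\label{cons}
a_t=-\dv m,\qquad b_t=\curl(u\times B),\qquad m_t=Lu+F+\dv Q,
\end{equation}
where
\begin{align*}
F&=(\curl b)\times n-\nabla a=n\cdot\nabla b-\nabla(a+n\cdot b),\\
Q&=b\otimes b-\rho u\otimes u-\big(\tfrac12|b|^2+P(1+a)-P(1)-a\big)I .
\end{align*}
Taylor's formula gives $|Q|\lesssim|U|^2$.

By \eqref{cons}, the means of $a$, $b$ and $m$ stay zero. Hence $|\int u|=|\int au|\le\frac12\|u\|_0$, and Poincar\'e's inequality gives $\|u\|_0\lesssim\|\nabla u\|_0$. Also, the symbol of $-L$ has eigenvalues $\mu|k|^2$ and $(\lambda+2\mu)|k|^2$. Therefore
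\begin{equation}\label{coer}
-\langle Lu,u\rangle_s\gtrsim\|\nabla u\|_s^2\gtrsim\|u\|_{s+1}^2\qquad(s\ge0).
\end{equation}

\section{Decay from the physical energy}\label{sec:low}

\begin{lemma}\label{low}
If $\delta$ is small enough, there is a function $\Phi(t)\simeq\|U(t)\|_0^2$ such that
\begin{equation}\label{lyap}
\Phi'+c\big(\|u\|_1^2+\|U\|_{-r-1}^2\big)\le0 .
\end{equation}
Consequently, for $0\le t\le T$ and $0\le\beta\le N$,
\begin{equation}\label{decay}
\|U(t)\|_\beta\lesssim M(1+t)^{-\frac{N-\beta}{2(r+1)}} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the energy.}
Let $\Pi(\rho)=\rho\int_1^\rho(P(z)-P(1))z^{-2}\,dz$. Since $\Pi(1)=\Pi'(1)=0$ and $\Pi''=P'/\rho>0$,
\[
E:=\int\Big(\tfrac12\rho|u|^2+\Pi(\rho)+\tfrac12|b|^2\Big)dx\simeq\|U\|_0^2 .
\]
By \eqref{mhd}, the time derivatives of the three parts of $E$ are
\[
\int u\cdot\big(Lu-\nabla P+(\curl b)\times B\big),\qquad
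\int u\cdot\nabla P,\qquad
-\int u\cdot\big((\curl b)\times B\big).
\]
Adding them and using \eqref{coer}, we get
\begin{equation}\label{E}
E'=\langle Lu,u\rangle_0\le-c\|u\|_1^2 .
\end{equation}

\emph{Step 2: the force controls $a$ and $b$.}
The two formulas for $F$ give
\[
n\cdot F=-n\cdot\nabla a,\qquad \curl F=(n\cdot\nabla)\curl b .
\]
Since $\dv b=0$, we have $|k\times\hat b(k)|=|k||\hat b(k)|$. Hence
\[
|n\cdot k|\,\big(|\hat a(k)|+|\hat b(k)|\big)\lesssim|\hat F(k)|\qquad(k\ne0).
\]
As $a$ and $b$ have mean zero, \eqref{dio} yields $\|(a,b)\|_{-r-1}\lesssim\|F\|_{-1}$. Thus
\begin{equation}\label{obs}
\|U\|_{-r-1}\lesssim\|F\|_{-1}+\|u\|_1 .
\end{equation}

\emph{Step 3: the cross term.}
Let $X=\langle m,F\rangle_{-1}$. Then $|X|\le\|m\|_0\|F\|_{-2}\lesssim\|U\|_0^2$, and by \eqref{cons}
\[
X'=\|F\|_{-1}^2+\langle Lu+\dv Q,F\rangle_{-1}+\langle m,F_t\rangle_{-1} .
\]
Clearly $\|Lu\|_{-1}\lesssim\|u\|_1$. The first two equations in \eqref{cons} give
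\[
\|F_t\|_{-2}\lesssim\|(a_t,b_t)\|_{-1}\lesssim\|\rho u\|_0+\|u\times B\|_0\lesssim\|u\|_0 ,
\]
so $|\langle m,F_t\rangle_{-1}|\le\|m\|_0\|F_t\|_{-2}\lesssim\|u\|_0^2$. Finally, by Sobolev embedding, interpolation, \eqref{M} and \eqref{obs},
\[
\|\dv Q\|_{-1}\lesssim\|U\|_{L^4}^2\lesssim\|U\|_{3/4}^2
\le\|U\|_{r+5/2}\|U\|_{-r-1}\lesssim\delta\big(\|F\|_{-1}+\|u\|_1\big).
\]
For small $\delta$, Young's inequality now gives
\begin{equation}\label{X}
X'\ge\tfrac12\|F\|_{-1}^2-C\|u\|_1^2 .
\end{equation}
Set $\Phi=E-\kappa X$ with a small fixed $\kappa>0$. Then $\Phi\simeq\|U\|_0^2$, and \eqref{lyap} follows from \eqref{E}, \eqref{X} and \eqref{obs}.

\emph{Step 4: decay.}
Put $p=N/(r+1)$. Interpolation gives
\[
\|U\|_0\le\|U\|_{-r-1}^{p/(p+1)}M^{1/(p+1)} .
\]
By \eqref{lyap}, the function $h=\Phi/M^2$ therefore satisfies $h'\le-c\,h^{1+1/p}$. Since $h(0)\lesssim1$, integration gives
\begin{equation}\label{Phi}
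\Phi(t)\lesssim M^2(1+t)^{-p}.
\end{equation}
This is \eqref{decay} for $\beta=0$. Interpolation with $\|U\|_N\le M$ gives the other cases.
\end{proof}

\section{The energy estimate in $H^N$}\label{sec:high}

Write $S(f,g)=\|f\|_\sigma\|g\|_N+\|f\|_N\|g\|_\sigma$. We need the following elementary forms of the Kato--Ponce estimates \cite{KP}:
\begin{equation}\label{bil}
\|fg\|_N+\|f\nabla g\|_{N-1}\lesssim S(f,g),\qquad
\|[\Lambda^N,f]\nabla g\|_0\lesssim S(\nabla f,g).
\end{equation}
To prove them, let $j$ and $l$ be the frequencies of $f$ and $g$. The symbols obey
\begin{align*}
\langle j+l\rangle^N+\langle j+l\rangle^{N-1}|l|&\lesssim\langle j\rangle^N+\langle l\rangle^N,\\
\big|\langle j+l\rangle^N-\langle l\rangle^N\big|\,|l|&\lesssim|j|\big(\langle j\rangle^N+\langle l\rangle^N\big),
\end{align*}
the second line by the mean value theorem. Now apply Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\|\hat f\|_{\ell^1}\lesssim\|f\|_\sigma$, which holds because $\sigma>\frac32$.

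\begin{lemma}\label{high}
For almost every $t\in[0,T]$,
\begin{equation}\label{top}
\frac{d}{dt}\|U\|_N^2+c\|\nabla u\|_N^2
\lesssim\|U\|_N\Big(\|u\|_{\sigma+1}\|U\|_N+\|U\|_\sigma^2+\|u\|_{N+1}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{mhd} as
\begin{equation}\label{quasi}
U_t+u\cdot\nabla U=AU+(0,Lu,0)+(R_a,R_u,R_b),
\end{equation}
where $AU=(-\dv u,\ F,\ n\cdot\nabla u-n\dv u)$ and
\begin{gather*}
R_a=-a\dv u,\qquad R_b=b\cdot\nabla u-b\dv u,\\
R_u=\Big(\frac1\rho-1\Big)Lu+\Big(1-\frac{P'(\rho)}\rho\Big)\nabla a+(\curl b)\times\Big(\frac B\rho-n\Big).
\end{gather*}
The three coefficients in $R_u$ are smooth functions of $U$ that vanish at $U=0$. With $S=S(\nabla u,U)$, estimates \eqref{bil} and \eqref{moser} give
\begin{equation}\label{R}
\|[\Lambda^N,u\cdot\nabla]U\|_0+\|(R_a,R_b)\|_N\lesssim S,\qquad
\|R_u\|_{N-1}\lesssim S+\|U\|_\sigma\|U\|_N .
\end{equation}

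Take the $H^N$ inner product of \eqref{quasi} with $U$. (The usual regularization justifies this; see the appendix.) Integration by parts gives $\langle AU,U\rangle_N=0$ and
\[
|\langle u\cdot\nabla\Lambda^NU,\Lambda^NU\rangle_0|\le\tfrac12\|\dv u\|_{L^\infty}\|U\|_N^2\lesssim S\|U\|_N .
\]
Using also $|\langle R_u,u\rangle_N|\le\|R_u\|_{N-1}\|u\|_{N+1}$ and the first inequality in \eqref{coer}, we obtain
\[
\frac{d}{dt}\|U\|_N^2+c\|\nabla u\|_N^2
\lesssim S\|U\|_N+S\|u\|_{N+1}+\|U\|_N\|U\|_\sigma\|u\|_{N+1}.
\]
In the first term on the right use $S\le\|u\|_{\sigma+1}\|U\|_N+\|U\|_\sigma\|u\|_{N+1}$. In the second use $S\le2\|U\|_N\|u\|_{N+1}$. Since $2\|U\|_\sigma\|u\|_{N+1}\le\|U\|_\sigma^2+\|u\|_{N+1}^2$, this proves \eqref{top}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}

We claim that
\begin{equation}\label{int}
\int_0^T\|U\|_\sigma^2\,dt\lesssim M^2,\qquad \int_0^T\|u\|_{\sigma+1}\,dt\lesssim M .
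\end{equation}
The first bound follows from \eqref{decay}, because $N-\sigma>r+1$. In the Wu--Zhai range $N\ge4r+7$ the second is just as immediate: we may take $\sigma=2$, and \eqref{decay} gives $\|u\|_3\lesssim M(1+t)^{-2}$.

This paragraph is needed only for smaller $N$. Let $\theta=1-\sigma/N$. By \eqref{sigma} we have $p\theta>1$, so we can fix $q$ with $1/\theta<q<p$. Multiply \eqref{lyap} by $(1+t)^q$, integrate, and use \eqref{Phi}:
\[
\int_0^T(1+t)^q\|u\|_1^2\,dt\lesssim\Phi(0)+\int_0^T(1+t)^{q-1}\Phi\,dt\lesssim M^2 .
\]
Since $\|u\|_{\sigma+1}\le\|u\|_1^\theta\|u\|_{N+1}^{1-\theta}$, H\"older's inequality bounds $\int_0^T\|u\|_{\sigma+1}\,dt$ by
\[
\Big(\int_0^T(1+t)^q\|u\|_1^2\,dt\Big)^{\frac\theta2}
\Big(\int_0^T\|u\|_{N+1}^2\,dt\Big)^{\frac{1-\theta}2}
\Big(\int_0^\infty(1+t)^{-q\theta}\,dt\Big)^{\frac12}\lesssim M .
\]
This proves \eqref{int} for every $N>r+\frac52$.

Now integrate \eqref{top} in time and use \eqref{coer}, \eqref{M} and \eqref{int}. The result is
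\[
M^2\lesssim\|U_0\|_N^2+M^3 .
\]
Fix $\delta$ small enough to absorb the last term. Then, with a constant $C_0\ge1$ independent of $T$,
\begin{equation}\label{boot}
M(T)\le\delta\quad\Longrightarrow\quad M(T)\le C_0\|U_0\|_N .
\end{equation}

Let $\varepsilon=\delta/(2C_0)$ and $\|U_0\|_N\le\varepsilon$. Lemma \ref{local} gives a unique solution on $[0,1]$. Suppose that the solution has been constructed on $[0,j]$. On this interval $M(T)$ is continuous, $M(0)\le\delta/2$, and by \eqref{boot} it takes no value in $(\delta/2,\delta]$. Hence $M(j)\le\delta/2\le\delta_0$, and Lemma \ref{local} extends the solution uniquely to $[0,j+1]$. By induction the solution is global and unique, and $M(T)\le C_0\|U_0\|_N$ for all $T$. Inserting this bound in \eqref{decay} gives \eqref{rate}. \qed

\appendix
\section{The standard local theory}

We prove Lemma \ref{local} by Galerkin's method and justify the energy identity used in Lemma \ref{high}. The Diophantine condition plays no role here.

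\emph{Existence.}
Project \eqref{quasi} and the data onto the frequencies $|k|\le K$. This gives an ordinary differential equation. The projection is orthogonal in $H^N$, and the derivation of \eqref{top} from \eqref{quasi} used only $|U|\le\frac12$. So the approximate solutions satisfy \eqref{top}. Recall that $\sigma+1\le N$ and $\|u\|_{N+1}^2=\|u\|_N^2+\|\nabla u\|_N^2$. As long as $y=\|U\|_N^2$ is small, we therefore have
\[
y'+\tfrac c2\|\nabla u\|_N^2\le y .
\]
For small $\delta_0$ the approximations thus exist on $[0,1]$, with $y\le e\delta_0^2$. Uniformly in $K$, $u$ is bounded in $L^2H^{N+1}$ and $U_t$ is bounded in $L^\infty H^{N-2}$.

By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,1];H^s)$ for every $s<N$, hence in $C([0,1];C^2)$. The limit solves \eqref{quasi}, with $U\in L^\infty H^N$ and $u\in L^2H^{N+1}$. The equation for $b$ gives $(\dv b)_t+\dv(u\dv b)=0$. Hence $\dv b=0$, and \eqref{mhd} holds.

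\emph{Continuity in time and the energy identity.}
By \eqref{quasi} and \eqref{R}, $u_t\in L^2H^{N-1}$. Together with $u\in L^2H^{N+1}$, this implies that $u\in C([0,1];H^N)$ and that $\|u\|_N^2$ is absolutely continuous with derivative $2\langle u_t,u\rangle_N$ (the Lions--Magenes lemma).

Next, $w=\Lambda^N(a,b)\in L^\infty L^2$ solves $w_t+u\cdot\nabla w=g$, where $g\in L^2L^2$ by \eqref{R}. Let $J_\eta$ be a standard spatial mollifier. Friedrichs' lemma states that, for Lipschitz $u$ and $w\in L^2$, the commutator $[J_\eta,u\cdot\nabla]w$ is bounded in $L^2$ by $C\|\nabla u\|_{L^\infty}\|w\|_0$ and tends to zero in $L^2$ as $\eta\to0$. So $J_\eta w$ solves the same transport equation with a source that tends to $g$ in $L^2L^2$. The $L^2$ estimate for differences shows that $J_\eta w$ is Cauchy in $C([0,1];L^2)$. Hence $w\in C([0,1];L^2)$, and $\|w\|_0^2$ is absolutely continuous with derivative $\int(|w|^2\dv u+2g\cdot w)\,dx$. The sum of the identities for $u$ and $w$ is the identity used in Lemma \ref{high}.

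\emph{Uniqueness.}
Let $\tilde U\in C([0,1];H^N)$ be another solution with the same data. It is bounded in $C^2$, and its density is bounded away from zero by the continuity equation. Put $V=U-\tilde U$ and $v=u-\tilde u$. Subtract the two copies of \eqref{quasi}, writing each difference of products as
\[
G(U)\,\partial^\alpha V+\big(G(U)-G(\tilde U)\big)\partial^\alpha\tilde U,\qquad |\alpha|\le2 .
\]
The second term is $O(|V|)$ pointwise. Test with $V$, and integrate by parts once in the transport term and in the terms of the velocity equation that contain derivatives of $V$. This gives
\[
\frac d{dt}\|V\|_0^2+c\|\nabla v\|_0^2
\le C\delta_0\|\nabla v\|_0^2+C_{\tilde U}\|V\|_0\big(\|V\|_0+\|\nabla v\|_0\big).
\]
For small $\delta_0$, the inequalities of Young and Gr\"onwall give $V=0$. \qed

\end{document}
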